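\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\D}{\Delta}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Li}{L^{\infty}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Vc}{\check{V}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}

\title[Clifford--Mackey theory]{Clifford--Mackey theory for extensions of locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The normal subgroup analysis of Clifford and Mackey is extended to an arbitrary closed normal quantum subgroup $N$ of a second countable locally compact quantum group $G$. We prove that conjugation on the spectrum of $N$ is always the action of a classical locally compact group. Its stabilizers determine closed quantum subgroups of $G/N$, and for $N$ of type I the representations of $G$ over an orbit are classified by projective representations of such a subgroup. No regularity, amenability or cleftness is assumed.
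\end{abstract}
\maketitle

\section*{Introduction}
Clifford \cite{Cl} described the irreducible representations of a group through a normal subgroup in three steps. The restriction lives on one orbit, the representation is induced from a stabilizer, and what remains is a projective representation of a subgroup of the quotient. Mackey \cite{Ma1} carried this out for unitary representations of locally compact groups, where it became the basic method for computing unitary duals.

Versions for Hopf algebras were studied by Schneider \cite{Sc}, Witherspoon \cite{Wi} and Burciu \cite{Bu}. The difficulty is that a Hopf algebra has no evident action on a set, so neither orbits nor stabilizers are given in advance. Burciu defined a stabilizer which is a Hopf subalgebra. He obtained the Clifford correspondence for cocentral extensions of semisimple Hopf algebras and showed that with this stabilizer it fails in general. For compact quantum groups the first step was proved by De Commer, Kasprzak, Skalski and So{\l}tan \cite{DKSS}, the orbits being the classes of an equivalence relation; see also \cite{Ch}. All representations have been described for special extensions, such as bicrossed products of locally compact groups \cite{BSV} and semidirect products of a compact quantum group by a finite group \cite{Wa}. Induction for locally compact quantum groups is due to Kustermans \cite{Ku} and Vaes \cite{V2}, whose $C^*$-algebraic imprimitivity theorem assumes strong regularity.

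In this paper the three steps are carried out for an arbitrary extension
$$\begin{CD}1 @>>> N @>>> G @>>> Q @>>> 1\end{CD}$$
of second countable locally compact quantum groups. Everything rests on one observation: a unitary representation $U$ of $G$ normalizes $\Li(Q)\ot P$, where $P$ is the commutant of $U|_N$ (Theorem \ref{normalizes}). It therefore normalizes the centre of this algebra. Consequently $Q$ acts on the centre of $P$ through a \emph{classical} locally compact group $F$, which depends only on $Q$, and the action is ergodic when $U$ is irreducible. Each closed subgroup of $F$ has as preimage a closed quantum subgroup of $Q$, and these preimages are the little groups. Our main result, Theorem \ref{main}, identifies the category of representations of $G$ over an orbit with a category of twisted representations of the little group. If $N$ is of type I and $F$ is compact, or if $N$ is compact, this gives the whole unitary dual of $G$ (Corollary \ref{dual}). As for groups, ergodic actions which are not transitive have no little group. For them we obtain only the reduction to $Q$ of Theorem \ref{quotient}.

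The group $F$ is the dual of the centre of $\widehat Q$, introduced by Kasprzak, Skalski and So{\l}tan \cite{KSS}. A finite precedent for its appearance is the theorem of M\"uller, Pe\~na Pollastri and Plavnik \cite{MPP} that exact factorizations of fusion rings are governed by actions of the universal grading groups. Our reduction to the little group follows the cocycle arguments of Mackey and Takesaki \cite{Ta}. The quantum Stone--von Neumann theorem would normally enter here, but it requires regularity (see \cite{BSV,HHKT}). It is replaced by Lemma \ref{split}.

Section 1 collects the facts on quantum subgroups that we use. Section 2 constructs the action of $F$ and the little groups, and passes from $G$ to $Q$. Section 3 passes from $Q$ to the little group and proves the main theorem. The example in Section 4 shows that $F$ need not act on the unitary dual of $N$ by homeomorphisms, which is why orbits are defined as measure classes.

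All Hilbert spaces and preduals are separable. The symbol $\ot$ denotes the von Neumann or Hilbert space tensor product, $A\vee B$ is the von Neumann algebra generated by $A$ and $B$, and $Z(A)$ is the centre of $A$. We use leg numbering. We write $\cK^\infty=\cK\ot\ell^2$ and $A^\infty=A\ot B(\ell^2)$, and amplified operators and maps keep their names. Direct integrals are used as in \cite[Chapter IV]{TaI}.

\section{Normal quantum subgroups}

Let $G$ be a locally compact quantum group \cite{KV}, with von Neumann algebra $\Li(G)\subset B(L^2(G))$ and comultiplication $\D$. A \emph{representation} of $G$ on $\cK$ is a unitary $U\in \Li(G)\ot B(\cK)$ with $(\D\ot\id)U=U_{13}U_{23}$. We denote by $[U]$ the von Neumann algebra generated by the slices $(\omega\ot\id)U$. A representation is \emph{quasi-contained} in another if it is contained in an infinite multiple of it.

The left and right multiplicative unitaries satisfy
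$$\D(x)=W^*(1\ot x)W=V(x\ot 1)V^*.$$
Both $W$ and $\Vc=V_{21}$ are representations, and $\Li(\widehat G)=[\Vc]$. For any representation $U$ the two formulae for $\D$ give
\begin{align}
U_{23}\,W_{12}\,U_{23}^*&=W_{12}U_{13},\label{fellW}\\
U_{23}\,(U_{13}\Vc_{12})\,U_{23}^*&=\Vc_{12}.\label{fellV}
\end{align}
Let $J$ and $\nabla$ be the modular conjugation and the modular operator of the right Haar weight. The unitary antipode of $\widehat G$ is $x\mapsto Jx^*J$, and its scaling group is implemented by $\nabla^{it}$. The unitary antipode of $G$ is $x\mapsto \hat Jx^*\hat J$, where $\hat J$ is the modular conjugation of $\widehat G$. The operators $J$ and $\hat J$ commute up to a scalar, and $J\hat J$ is a unitary equivalence between $\Vc$ and $W$.

An \emph{action} of $G$ on a von Neumann algebra $P$ is an injective unital normal $*$-homomorphism $\ga:P\to \Li(G)\ot P$ with $(\D\ot\id)\ga=(\id\ot\ga)\ga$. A \emph{left coideal} is a von Neumann subalgebra $L\subset\Li(G)$ with $\D(L)\subset \Li(G)\ot L$. We use the following known results.
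\begin{enumerate}
\item[(A)] If $x\in \Li(G)\ot A$ and $(\D\ot\id)x=1\ot x$, then $x\in 1\ot A$ \cite{KV}.
\item[(B)] For every action $\ga$ there is a representation $X$ of $G$ on the standard Hilbert space of $P$ such that $\ga(p)=X^*(1\ot p)X$ \cite{V1}.
\item[(C)] For every action, $(\Li(G)\ot 1)\vee\ga(P)=\Li(G)\ot P$ \cite[Section 2]{KS2}.
\item[(D)] Let $L\subset\Li(G)$ be a von Neumann subalgebra with $\D(L)\subset L\ot L$ which is stable under the unitary antipode and the scaling group. Then $(L,\D)$ is a locally compact quantum group \cite{BV}. Such an $L$ is called a \emph{Baaj--Vaes subalgebra}.
\item[(E)] If $L$ is a left coideal of $\Li(G)$, then $\widetilde L=L'\cap\Li(\widehat G)$ is a left coideal of $\Li(\widehat G)$, and $(\widetilde L)'\cap \Li(G)=L$ \cite[Proposition 3.5 and Theorem 3.9]{KS1}.
\end{enumerate}

A \emph{closed quantum subgroup} $S$ of $G$ is given by a Baaj--Vaes subalgebra $\Li(\widehat S)\subset\Li(\widehat G)$; see \cite{V2} and \cite[Section 2]{KKS}. Let $V_S\in \Li(\widehat G)\ot\Li(S)$ be the image of the right multiplicative unitary of $S$. The right translation action
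$$\rho:\Li(G)\to\Li(G)\ot\Li(S),\qquad \rho(x)=V_S(x\ot1)V_S^*,$$
satisfies
\begin{equation}\label{rho}
(\D\ot\id)\rho=(\id\ot\rho)\D,\qquad (\rho\ot\id)\rho=(\id\ot\D_S)\rho .
\end{equation}
Its fixed point algebra is $\Li(G/S)=\Li(G)\cap\Li(\widehat S)'$. The \emph{restriction} of a representation $U$ is the representation $U|_S$ of $S$ determined by
\begin{equation}\label{res}
(\rho\ot\id)U=U_{13}(U|_S)_{23}.
\end{equation}
This formula shows that $[U|_S]\subset[U]$, and that restriction preserves intertwiners and tensor products. The restriction $\Vc|_S=(V_S)_{21}$ is quasi-equivalent to the regular representation of $S$. Moreover $[\Vc|_S]=\Li(\widehat S)$, and hence $[W|_S]=\hat J\Li(\widehat S)\hat J$.

From now on $N$ is a closed \emph{normal} quantum subgroup of $G$. Then $\Li(G/N)$ is a Baaj--Vaes subalgebra (\cite[Theorem 2.11]{VV}, \cite{KS3}), and it defines the quotient $Q=G/N$. We put
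$$M=\Li(Q)\subset\Li(G).$$
Conjugation by $\hat J$ preserves $M$ and $\Li(G)$. So the commutant of $M$ on $L^2(G)$ has two descriptions:
\begin{equation}\label{two}
M'=\Li(G)'\vee[\Vc|_N]=\Li(G)'\vee[W|_N].
\end{equation}

The centre $Z(M)$ contains a largest Baaj--Vaes subalgebra, and this subalgebra contains every left coideal lying in $Z(M)$ \cite[Section 2]{KSS}. Being commutative, it is $\Li(F)$ for a second countable locally compact group $F$. Thus
$$\Li(F)\subset Z(M),\qquad \D(\varphi)(f,g)=\varphi(fg)\quad\text{for }\varphi\in\Li(F).$$
If $Q$ is a group then $F=Q$. If $Q$ is compact then so is $F$, and if $M$ is a factor then $F$ is trivial. In general $\Li(F)$ is not central in $\Li(G)$.

\section{Conjugate representations and stabilizers}

Let $U$ be a representation of $G$ on $\cK$. Put $P_U=[U|_N]'$ and $Z_U=Z(P_U)$.

\begin{thm}\label{normalizes}
One has $U(M\ot P_U)U^*=M\ot P_U$.
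\end{thm}

\begin{proof}
Write $\pi$, $w$, $v$ for the restrictions of $U$, $W$, $\Vc$ to $N$. Consider the two triples of von Neumann algebras on $L^2(G)\ot\cK$
$$\Li(G)'\ot1,\quad [w_{12}],\quad[\pi_{13}v_{12}]\qquad\text{and}\qquad \Li(G)'\ot1,\quad [w_{12}\pi_{13}],\quad[v_{12}].$$
The unitary $U$ commutes with $\Li(G)'\ot 1$. Restricting \eqref{fellW} and \eqref{fellV} to $N$, we see that conjugation by $U$ carries the first triple onto the second.

By \eqref{two} the first two members of the first triple generate $M'\ot1$, which contains $[v_{12}]$. Since $\pi_{13}=(\pi_{13}v_{12})v_{12}^*$, the whole triple generates $M'\ot[\pi]$. In the same way the first and last members of the second triple generate $M'\ot 1$, which contains $[w_{12}]$. So this triple also generates $M'\ot[\pi]$. Hence $U$ normalizes $M'\ot[\pi]$, and therefore its commutant $M\ot P_U$.
\end{proof}

It follows that
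$$\ga_U(p)=U^*(1\ot p)U$$
is an action of $Q$ on $P_U$.

\subsection{Quasi-orbits}

\begin{prop}\label{classical}
The action $\ga_U$ maps $Z_U$ into $\Li(F)\ot Z_U$, so the group $F$ acts on $Z_U$. If $[U]$ is a factor, this action is ergodic.
\end{prop}

\begin{proof}
An automorphism of $M\ot P_U$ preserves its centre. Thus Theorem \ref{normalizes} gives $\ga_U(Z_U)\subset Z(M)\ot Z_U$. Let $L\subset Z(M)$ be generated by the slices $(\id\ot\omega)\ga_U(z)$ with $z\in Z_U$. Then $\ga_U(Z_U)\subset L\ot Z_U$, and
$$(\D\ot\id)\ga_U(z)=(\id\ot\ga_U)\ga_U(z)\in L\ot L\ot Z_U .$$
Hence $\D(L)\subset L\ot L$, and so $L\subset\Li(F)$.

An invariant element of $Z_U$ commutes with $[U]$ and lies in $[U|_N]\subset[U]$. It is therefore central in $[U]$.
\end{proof}

\begin{prop}\label{disjoint}
Let $U$ and $U'$ be representations of $G$.
\begin{enumerate}
\item If $U|_N$ and $U'|_N$ are quasi-equivalent, the canonical isomorphism $Z_U\cong Z_{U'}$ is $F$-equivariant.
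\item If $F$ is ergodic on $Z_U$ and on $Z_{U'}$, then $U|_N$ and $U'|_N$ are quasi-equivalent or disjoint.
\end{enumerate}
\end{prop}

\begin{proof}
Let $e,e'\in P_{U\oplus U'}$ be the projections on the two summands, and let $z,z'$ be their central supports. The projections $e$ and $e'$ are invariant, so multiplication by them gives equivariant surjections from $Z_{U\oplus U'}$ onto $Z_U$ and $Z_{U'}$. In case (1) we have $z=z'=1$, and both maps are isomorphisms.

In general, the automorphism of $M\ot P_{U\oplus U'}$ given by Theorem \ref{normalizes} fixes $1\ot e$, hence also its central support $1\ot z$. So $z$ is invariant, and likewise $z'$. In case (2) the invariant projection $zz'e\in Z_U$ is $0$ or $e$, so $zz'$ is $0$ or $z$. By symmetry, either $zz'=0$ or $z=z'$.
\end{proof}

A \emph{quasi-orbit} $\cO$ is the quasi-equivalence class of a nonzero restriction $U|_N$ such that $F$ is ergodic on $Z_U$. We denote by $\Rep_\cO(G)$ the category of representations of $G$ whose restrictions are quasi-contained in $U|_N$. By the two propositions, every factor representation of $G$ belongs to $\Rep_\cO(G)$ for exactly one $\cO$.

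By \cite{Ma2} one can write $Z_U=\Li(Y)$, where $Y$ is a standard Borel $F$-space with a quasi-invariant measure and $\ga_U(\varphi)(f,y)=\varphi(fy)$. We call $\cO$ an \emph{orbit} if one $F$-orbit is conull. In that case we take $Y$ to be this homogeneous space. When $N$ is of type I, a quasi-orbit is a measure class on the unitary dual of $N$, and $Y$ is that dual up to null sets.

\subsection{The stabilizer}

\begin{prop}\label{little}
For every closed subgroup $K$ of $F$ there is a closed quantum subgroup $Q_K$ of $Q$ such that $\Li(Q/Q_K)=\Li(F/K)$.
\end{prop}

\begin{proof}
We work on $L^2(Q)$. The algebra $L=\Li(F/K)$ is a left coideal of $M$, so $\widetilde L=L'\cap\Li(\widehat Q)$ is a left coideal by (E). Since $L$ is central in $M$, conjugation by $J$ and by $\nabla^{it}$ preserves it. Hence $\widetilde L$ is stable under the unitary antipode and the scaling group of $\widehat Q$. The unitary antipode exchanges left and right coideals, so the comultiplication maps $\widetilde L$ into $\widetilde L\ot\widetilde L$. Thus $\widetilde L$ is a Baaj--Vaes subalgebra, and it defines $Q_K$. By (E), $\Li(Q/Q_K)=M\cap(\widetilde L)'=L$.
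\end{proof}

If $y$ is a point of a homogeneous space of $F$ with stabilizer $F_y$, we write $Q_y=Q_{F_y}$ and call it the \emph{little group} at $y$.

\subsection{Twisted representations}

Let $\ga$ be an action of a locally compact quantum group $S$ on $P$. A \emph{$\ga$-cocycle} is a pair $(e,u)$, where $e\in P^\infty$ is a projection and $u\in\Li(S)\ot P^\infty$ satisfies
$$u^*u=1\ot e,\qquad uu^*=\ga(e),\qquad(\D\ot\id)u=(\id\ot\ga)(u)\,(1\ot u).$$
A morphism from $(e,u)$ to $(e',u')$ is an element $t\in e'P^\infty e$ such that $\ga(t)u=u'(1\ot t)$. This defines a category $\Rep(\ga)$. All functors below are linear and preserve adjoints.

\begin{rem}\label{proj}
For $P=B(\cH)$ we call the objects of $\Rep(\ga)$ \emph{projective representations of $S$ with obstruction $\ga$}. Suppose that $\ga(p)=T^*(1\ot p)T$ for a unitary $T\in\Li(S)\ot B(\cH)$, which is always so if $S$ is a group. Then $(\D\ot\id)T=(\Omega\ot1)T_{13}T_{23}$ for a unitary $2$-cocycle $\Omega$. The map $u\mapsto Tu$ identifies $\Rep(\ga)$ with the category of all unitaries satisfying this equation, that is, with the $\Omega$-representations. For quantum groups, actions on type I factors are the appropriate replacement for $2$-cocycles; see De Commer \cite{DC}.
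\end{rem}

Suppose that $P\subset B(\cK)$ and that $\ga(p)=X^*(1\ot p)X$ for a representation $X$ on $\cK$. For $r\in P'$ put $\beta(r)=X(1\ot r)X^*$. Since $1\ot r$ commutes with $\ga(P)$, the element $\beta(r)$ commutes with $1\ot P$. So $\beta$ is an action of the opposite quantum group on $P'$. A \emph{covariant pair} $(\sigma,U)$ consists of a unital normal representation $\sigma$ of $P'$ and a representation $U$ of $S$ on the same space, such that
$$U(1\ot\sigma(r))U^*=(\id\ot\sigma)\beta(r)\qquad(r\in P').$$

\begin{lemma}\label{pairs}
Let $e\in P^\infty$ be a projection and $u\in\Li(S)\ot P^\infty$. Then $(e,u)$ is a $\ga$-cocycle if and only if $Xu$ is a representation on $e\cK^\infty$. In this case $Xu$ and $\sigma(r)=re$ form a covariant pair. The morphisms of cocycles are the intertwiners which lie in $P^\infty$.
\end{lemma}

\begin{proof}
The first two conditions on $u$ say that $Xu$ has initial and final projection $1\ot e$. Further,
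$$(Xu)_{13}(Xu)_{23}=X_{13}X_{23}\,(\id\ot\ga)(u)\,(1\ot u),$$
so the third condition is the representation identity. Covariance holds because $u$ commutes with $1\ot P'$. The last assertion follows from $(1\ot t)X=X\ga(t)$.
\end{proof}

\subsection{Passage to the quotient}

\begin{thm}\label{quotient}
Let $U$ be a representation of $G$. The functor $(e,u)\mapsto Uu$ is an equivalence from the category $\Rep(\ga_U)$ of cocycles of $Q$ onto the category of representations of $G$ whose restrictions to $N$ are quasi-contained in $U|_N$.
\end{thm}

\begin{proof}
Put $\pi=U|_N$. A cocycle $(e,u)$ of $Q$ is also a cocycle of $G$, so $Uu$ is a representation of $G$ by Lemma \ref{pairs}. The first leg of $u$ is fixed by the translation action $\rho$ of $N$, and its second leg commutes with $[\pi]$. Hence
$$(\rho\ot\id)(Uu)=U_{13}\pi_{23}u_{13}=(Uu)_{13}\pi_{23}.$$
By \eqref{res} the restriction of $Uu$ is the subrepresentation of the infinite multiple of $\pi$ cut out by $e$. Intertwiners of such representations of $G$ intertwine their restrictions, so they lie in $P_U^\infty$. The functor is therefore fully faithful.

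Conversely, suppose that $U'|_N$ is quasi-contained in $\pi$. We may assume that $U'$ acts on $e\cK^\infty$ with $e\in P_U^\infty$, and that the inclusion $e\cK^\infty\to\cK^\infty$ is an $N$-intertwiner. Apply Theorem \ref{normalizes} to this intertwiner and to the direct sum of $U'$ with the infinite multiple of $U$. It gives $u=U^*U'\in M\ot P_U^\infty$. By Lemma \ref{pairs}, $(e,u)$ is a cocycle, and $U'=Uu$.
\end{proof}

\section{Extensions of quantum groups over an orbit}

Until Subsection \ref{final} only $Q$ is involved. The algebra $M$ now acts on $L^2(Q)$, and $V$ is the right multiplicative unitary of $Q$.

\subsection{Results on induction}

Let $S$ be a closed quantum subgroup of $Q$ with translation action $\rho$, and let $\ga_1$ be an action of $S$ on $P_1$. By \eqref{rho}, the action $\D\ot\id$ of $Q$ on $M\ot P_1$ restricts to an action $\Ind\ga_1$ on
$$\Ind P_1=\{x\in M\ot P_1\;:\;(\rho\ot\id)x=(\id\ot\ga_1)x\}.$$

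Let $A$ be a von Neumann algebra. We say that a cocycle $(e,u)$ for $\D\ot\id$ \emph{splits in $M\ot A$} if there is $b\in M\ot A^\infty$ such that
\begin{equation}\label{linka}
bb^*=e,\qquad b^*b=1\ot e_1,\qquad(\D\ot\id)b=u(1\ot b)
\end{equation}
for some projection $e_1\in A^\infty$. A \emph{link} between an $\Ind\ga_1$-cocycle $(e,u)$ and a $\ga_1$-cocycle $(e_1,u_1)$ is an element $b\in M\ot P_1^\infty$ which satisfies \eqref{linka} and
\begin{equation}\label{linkb}
(\rho\ot\id)b=(\id\ot\ga_1)(b)\,(1\ot u_1).
\end{equation}
The next proposition is a twisted form of the induction of \cite{Ku,V2}.

\begin{prop}\label{induction}
Every $\ga_1$-cocycle is linked to an $\Ind\ga_1$-cocycle, and this defines a fully faithful functor $\Rep(\ga_1)\to\Rep(\Ind\ga_1)$. Its essential image consists of the cocycles which split in $M\ot P_1$.
\end{prop}

\begin{proof}
\emph{Existence of links.} Implement $\ga_1$ by a representation $X_1$ on $\cK_1$ as in (B), and let $\beta_1$ be the corresponding action on $P_1'$. Put $v=\Vc|_S$. To a covariant pair $(\sigma,U_1)$ on a space $\cK$ we attach three representations on $L^2(Q)\ot\cK$, of $M'$, $P_1'$ and $S$ respectively:
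$$\tau(\sigma,U_1)=\bigl(\,m'\ot1,\ \ 1\ot\sigma(r),\ \ (U_1)_{13}v_{12}\,\bigr).$$
Write $\approx$ for unitary equivalence of infinite multiples of such triples.

Apply \eqref{fellV} to $U=\Vc$ and restrict to $S$. This shows that the unitary $\Vc$, which commutes with $M'\ot1$, carries $v_{13}v_{12}$ to $v_{12}$. Hence, on $L^2(Q)\ot L^2(Q)\ot\cK$,
$$\tau(\sigma,U_1)\approx\bigl(\,m'\ot1\ot1,\ \ 1\ot1\ot\sigma(r),\ \ (U_1)_{14}v_{13}v_{12}\,\bigr).$$
Up to $\approx$ we may replace the middle space by $L^2(S)$, and $v_{13}$ by $\Vc^S_{13}$, where $\Vc^S$ is the regular representation of $S$. Now conjugate by $U_1$ acting on $L^2(S)\ot\cK$. By \eqref{fellV} for $S$ and by covariance,
$$\tau(\sigma,U_1)\approx\bigl(\,m'\ot1\ot1,\ \ 1\ot(\id\ot\sigma)\beta_1(r),\ \ \Vc^S_{13}v_{12}\,\bigr).$$
The right side does not involve $U_1$, and $\sigma$ is contained in a multiple of the identity representation of $P_1'$. Thus $\tau(\sigma,U_1)$ is contained in the infinite multiple of $\tau(\id,X_1)$.

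Take for $(\sigma,U_1)$ the covariant pair of a cocycle $(e_1,u_1)$, so that $U_1=X_1u_1$ acts on $e_1\cK_1^\infty$. Let $b$ be an isometry realizing the containment, viewed as a partial isometry on $L^2(Q)\ot\cK_1^\infty$. It commutes with $M'\ot P_1'$, so $b\in M\ot P_1^\infty$, and $b^*b=1\ot e_1$. It also intertwines the two representations of $S$. After exchanging the first two legs this reads
$$(X_1)_{23}(V_S)_{12}\,b_{13}=b_{13}\,(X_1u_1)_{23}(V_S)_{12},$$
which is \eqref{linkb}. Put $e=bb^*$ and $u=(\D\ot\id)(b)(1\ot b^*)$. Then $(e,u)$ is a cocycle for $\D\ot\id$, and \eqref{linka} holds. By \eqref{linkb}, \eqref{rho} and $u_1u_1^*=\ga_1(e_1)$, we have $e\in(\Ind P_1)^\infty$ and $u\in M\ot(\Ind P_1)^\infty$.

\emph{Morphisms.} Let $b$ link $(e,u)$ with $(e_1,u_1)$, and let $\tilde b$ link $(\tilde e,\tilde u)$ with $(\tilde e_1,\tilde u_1)$. By \eqref{linka} and (A), the morphisms $(e,u)\to(\tilde e,\tilde u)$ in $M\ot P_1^\infty$ are the elements
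$$t=\tilde b(1\ot t_1)b^*,\qquad t_1\in\tilde e_1P_1^\infty e_1 .$$
By \eqref{linkb}, such a $t$ lies in $(\Ind P_1)^\infty$ if and only if $\tilde u_1(1\ot t_1)u_1^*=\ga_1(t_1)$. This says that $t_1$ is a morphism of $\ga_1$-cocycles.

\emph{The image.} A cocycle in the essential image splits by definition. Conversely, let an $\Ind\ga_1$-cocycle $(e,u)$ be split by $b\in M\ot P_1^\infty$. Put
$$b'=(\rho\ot\id)b,\qquad b''=(\id\ot\ga_1)b,\qquad u'=(\id\ot\rho\ot\id)u=(\id\ot\id\ot\ga_1)u.$$
The partial isometries $b'$ and $b''$ have the same final projection. Both solve the equation $(\D\ot\id\ot\id)x=u'(1\ot x)$. By (A) we get $(b'')^*b'=1\ot u_1$, where $u_1^*u_1=1\ot e_1$ and $u_1u_1^*=\ga_1(e_1)$. This gives \eqref{linkb}. Finally apply $\rho\ot\id\ot\id$ and $\id\ot\D_S\ot\id$ to \eqref{linkb}. The left sides agree by \eqref{rho}. Cancelling $(\id\ot(\id\ot\ga_1)\ga_1)(b)$ on the right sides gives the cocycle identity for $u_1$.
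\end{proof}

\subsection{A splitting lemma}

Let $Y$ be a homogeneous space of $F$, let $\cH$ be a Hilbert space, and put $D=\Li(Y)\ot B(\cH)$. Then $Q$ acts on $D$ by
$$\al:D\to\Li(F)\ot D\subset M\ot D,\qquad\al(d)(f,y)=d(fy).$$
For $y\in Y$ define
$$j_y:D\to\Li(F)\ot B(\cH)\subset M\ot B(\cH),\qquad j_y(d)(f)=d(fy).$$
This map is normal and injective, and $(\D\ot\id)j_y=(\id\ot j_y)\al$. By Proposition \ref{little} its image is $\Li(Q/Q_y)\ot B(\cH)$.

\begin{lemma}\label{split}
For every $\al$-cocycle $(e,u)$ and every $y\in Y$, the cocycle $(j_y(e),(\id\ot j_y)u)$ splits in $M\ot B(\cH)$.
\end{lemma}

\begin{proof}
Define $k:D\to\Li(F)\ot B(\cH)$ by $k(d)(g)=d(g^{-1}y)$. For $x\in M\ot D$ put
$$\Phi(x)=V_{12}\,(\id\ot k)(x)\,V_{12}^*.$$
The second leg of $V$ lies in $M$, and so commutes with $\Li(F)$. Hence $\Phi(m\ot1)=\D(m)\ot1$ and $\Phi(1\ot d)=1\ot k(d)$. Checking on these generators, we see that $\Phi$ takes values in $M\ot M\ot B(\cH)$ and that
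$$(\id\ot\Phi)(\D\ot\id)=(\D\ot\id\ot\id)\Phi .$$
For $x\in\Li(F)\ot D$ one has $\Phi(x)(f,g)=x(fg,g^{-1}y)$. Therefore $\Phi(\al(d))=j_y(d)_{13}$.

Put $a=\Phi(u)$. Applying $\Phi$ and $\id\ot\Phi$ to the three identities defining a cocycle gives
$$a^*a=1\ot k(e),\qquad aa^*=j_y(e)_{13},\qquad(\D\ot\id\ot\id)a=\bigl((\id\ot j_y)u\bigr)_{124}(1\ot a).$$
Let $q$ be a rank one projection on $L^2(Q)$, and put $a'=(1\ot q\ot1)a$. This is a partial isometry with final projection $j_y(e)_{13}(1\ot q\ot1)$, and it satisfies the last equation as well. By (A) its initial projection has the form $1\ot q'$. Identify $qL^2(Q)\ot\cH^\infty$ with $\cH^\infty$, and the range of $q'$ with a subspace of $\cH^\infty$. Then $a'$ is the required splitting.
\end{proof}

\subsection{Actions which are transitive on the centre}

\begin{thm}\label{transitive}
Let $\ga$ be an action of $Q$ on $P$. Suppose that $Z(P)=\Li(Y)$ for a homogeneous space $Y$ of $F$, and that $\ga$ agrees with $\al$ on $Z(P)$. Let $P=\int_Y^\oplus P_y$ be the central decomposition. For almost every $y$ there is an action $\ga_y$ of $Q_y$ on $P_y$ such that:
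\begin{enumerate}
\item $(P,\ga)$ is isomorphic to $(\Ind P_y,\Ind\ga_y)$;
\item induction is an equivalence $\Rep(\ga_y)\to\Rep(\ga)$.
\end{enumerate}
\end{thm}

\begin{proof}
Implement $\ga$ by a representation $X$ as in (B). After amplification we may assume that it acts on $L^2(Y)\ot\cH$ and that $Z(P)$ is the diagonal algebra. Then $P$ and $P'=\int^\oplus_Y P_y'$ lie in $D=\Li(Y)\ot B(\cH)$.

Let $X_0\in\Li(F)\ot B(L^2(Y))$ be the quasi-regular representation of $F$, so that $\al(d)=X_0^*(1\ot d)X_0$. It commutes with $M\ot1$, because $\Li(F)$ is central in $M$. Hence it normalizes $M\ot D$. The unitary $XX_0^*$ commutes with $1\ot\Li(Y)$, so it lies in $M\ot D$. Therefore $c=X_0^*X$ lies in $M\ot D$, and
\begin{equation}\label{c}
(\D\ot\id)c=(\id\ot\al)(c)\,(1\ot c),\qquad\ga(p)=c^*\al(p)c\quad(p\in P).
\end{equation}

\emph{Choice of $y$.} For any von Neumann algebra $A$ we regard elements of $A\ot D$ as measurable functions from $Y$ to $A\ot B(\cH)$. For each $x\in A\ot D$, Fubini's theorem gives $((\id\ot\al)x)(y)=(\id\ot j_y)x$ for almost every $y$. Put
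$$\Psi_y(d)=c(y)^*j_y(d)\,c(y)\in M\ot B(\cH)\qquad(d\in D).$$
We claim that for almost every $y$ the element $c(y)$ is unitary and
\begin{gather}
(\D\ot\id)(c(y))=(\id\ot j_y)(c)\,(1\ot c(y)),\label{one}\\
(M\ot1)\vee\Psi_y(P)=M\ot P_y,\label{gen}\\
j_y(P')\subset(M\ot1)\vee c(y)(1\ot P_y')c(y)^*.\label{comm}
\end{gather}
Formula \eqref{one} is the first identity of \eqref{c} evaluated at $y$. For \eqref{gen} choose a sequence $p_n$ generating $P$. By (C), $M\ot1$ and the elements $\ga(p_n)$ generate $\int_Y^\oplus M\ot P_y$. So for almost every $y$, the algebra $M\ot1$ and the elements $\ga(p_n)(y)=\Psi_y(p_n)$ generate $M\ot P_y$.

For \eqref{comm} apply (C) to the action $\beta$ of the opposite quantum group on $P'$. It gives $1\ot P'\subset(M\ot1)\vee X(1\ot P')X^*$. Conjugating by $X_0^*$ we obtain
$$\al(P')\subset(M\ot1)\vee c(1\ot P')c^*.$$
Evaluating $\al(r_n)$ at $y$, for a sequence $r_n$ generating $P'$, gives \eqref{comm}.

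Fix such a $y$, and write $c_0=c(y)$, $j=j_y$, $\Psi=\Psi_y$ and $S=Q_y$.

\emph{Proof of} (1). The image of $j$ is the fixed point algebra of $\rho\ot\id$. So by \eqref{one} and \eqref{rho}, both $(\rho\ot\id)c_0$ and $(c_0)_{13}$ solve the equation
$$(\D\ot\id\ot\id)x=\bigl((\id\ot j)c\bigr)_{124}(1\ot x).$$
By (A) there is a unitary $X_1\in\Li(S)\ot B(\cH)$ such that $(\rho\ot\id)c_0=(c_0)_{13}(X_1)_{23}$. It is a representation of $S$ by \eqref{rho}. An element $x\in M\ot B(\cH)$ belongs to $\Psi(D)$ if and only if $c_0xc_0^*$ is fixed by $\rho\ot\id$. Hence
\begin{equation}\label{image}
\Psi(D)=\{x\in M\ot B(\cH)\;:\;(\rho\ot\id)x=(X_1)_{23}^*\,x_{13}\,(X_1)_{23}\}.
\end{equation}

By \eqref{gen} and \eqref{image}, the element $(X_1)_{23}^*x_{13}(X_1)_{23}$ lies in $M\ot\Li(S)\ot P_y$ for $x\in\Psi(P)$. The same is trivially true for $x\in M\ot1$, and so by \eqref{gen} it is true for all $x\in M\ot P_y$. Thus $\ga_y(p)=X_1^*(1\ot p)X_1$ is an action of $S$ on $P_y$, and
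$$\Psi(P)\subset\Psi(D)\cap(M\ot P_y)=\Ind P_y .$$

Suppose that $d\in D$ and $\Psi(d)\in M\ot P_y$. Then $j(d)$ commutes with $c_0(1\ot P_y')c_0^*$. It also commutes with $M\ot1$, because $\Li(F)$ is central. By \eqref{comm} it commutes with $j(P')$, so $d\in P$. Therefore $\Psi(P)=\Ind P_y$. Finally, \eqref{one} and \eqref{c} give
$$(\D\ot\id)\Psi(p)=(1\ot c_0^*)\,(\id\ot j)(c^*\al(p)c)\,(1\ot c_0)=(\id\ot\Psi)\ga(p).$$

\emph{Proof of} (2). Let $(e,u)$ be a $\ga$-cocycle. By Proposition \ref{induction} it is enough to split $(\Psi(e),(\id\ot\Psi)u)$ in $M\ot P_y$. By \eqref{c} the pair $(e,cu)$ is an $\al$-cocycle, and by \eqref{one}
$$(\id\ot j)(cu)=(\D\ot\id)(c_0)\;(\id\ot\Psi)(u)\;(1\ot c_0^*).$$
Multiply the splitting given by Lemma \ref{split} on the left by $c_0^*$. We obtain $a\in M\ot B(\cH^\infty)$ such that
$$aa^*=\Psi(e),\qquad a^*a=1\ot q,\qquad(\D\ot\id)a=(\id\ot\Psi)(u)\,(1\ot a)$$
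for some projection $q$.

Every $r\in P_y'$, placed in the last leg, commutes with $\Psi(e)$ and $(\id\ot\Psi)u$. So (A) gives $a^*(1\ot r)a=1\ot\sigma(r)$, where $\sigma$ is a unital normal representation of $P_y'$ on $q\cH^\infty$. Choose a partial isometry $s\in B(\cH^\infty)$ with $s^*s=q$ and $s\sigma(r)=rs$ for all $r\in P_y'$. Then $b=a(1\ot s^*)$ commutes with $1\ot P_y'$. Hence it lies in $M\ot P_y^\infty$, and it is the required splitting.
\end{proof}

\subsection{The Clifford--Mackey correspondence}\label{final}

\begin{thm}\label{main}
Let $N$ be a closed normal quantum subgroup of a second countable locally compact quantum group $G$. Let $\cO$ be an orbit, represented by $U|_N$, and let $P_U=\int_Y^\oplus P_y$ be the central decomposition. For almost every $y\in Y$ the little group $Q_y\subset G/N$ has an action $\ga_y$ on the factor $P_y$ such that there is an equivalence of categories
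$$\Rep_\cO(G)\simeq\Rep(\ga_y).$$
If $U|_N$ is of type I, then $\Rep_\cO(G)$ is equivalent to the category of projective representations of $Q_y$ with obstruction $\ga_y$.
\end{thm}

\begin{proof}
By Theorem \ref{quotient}, $\Rep_\cO(G)\simeq\Rep(\ga_U)$. By Proposition \ref{classical} and the definition of an orbit, Theorem \ref{transitive} applies to $\ga_U$. If $[U|_N]$ is of type I, then so are its commutant and almost all the factors $P_y$.
\end{proof}

When $G$ is a group we have $F=G/N$ and $Q_y=F_y$. By Remark \ref{proj} the theorem is then Mackey's. We call $N$ of type I if $[\pi]$ is of type I for every representation $\pi$ of $N$.

\begin{cor}\label{dual}
Suppose that $N$ is compact, or that $N$ is of type I and $F$ is compact. Then every quasi-orbit is an orbit. Choosing $y$ as in Theorem \ref{main} for each orbit gives a bijection
$$\Irr(G)\;\longleftrightarrow\;\bigsqcup_{\cO}\Irr(Q_y,\ga_y),$$
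where $\Irr(Q_y,\ga_y)$ is the set of classes of irreducible projective representations of $Q_y$ with obstruction $\ga_y$. This applies in particular when $N$ is of type I and $G/N$ is compact.
\end{cor}

\begin{proof}
If $N$ is compact, its representations are direct sums of irreducible ones. So $N$ is of type I and every $Z_U$ is atomic. An ergodic action with an atom is transitive up to a null set, and so is an ergodic action of a compact group. Each irreducible representation of $G$ lies over exactly one quasi-orbit, and Theorem \ref{main} applies.
\end{proof}

\begin{cor}\label{factor}
Suppose that $F$ is trivial, for instance that $\Li(G/N)$ is a factor. Then every factor representation of $G$ restricts to a factor representation of $N$, and all little groups are equal to $G/N$.
\end{cor}

\begin{proof}
By Proposition \ref{classical} the trivial group acts ergodically on $Z_U$, so $Z_U=\mathbb{C}$.
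\end{proof}

\section{A Counterexample}

In Mackey's theory the quotient acts on the unitary dual of $N$ by homeomorphisms. This fails for quantum groups, even when $Q$ is a group and $N$ is the dual of a group.

Let $\Sigma$ be the group of affine maps $x\mapsto ax+b$ of $\mathbb{R}$ with $a\neq0$. Let $F$ be the stabilizer of $0$ and $\Gamma$ the stabilizer of $1$. These subgroups meet trivially and their product is conull, so they form a matched pair. Its bicrossed product \cite{BSV} is an extension with $\Li(\widehat N)=\Li(\Gamma)$ and $Q=F$, and
$$\Li(\widehat G)\cong\Li(\Gamma)\rtimes F .$$
The action in this crossed product is defined as follows. The map $g\mapsto g(0)$ is a homeomorphism of $\Gamma$ onto the conull subset $\mathbb{R}\setminus\{1\}$ of $\Sigma/F=\mathbb{R}$, and $F$ acts on $\mathbb{R}$ by dilations.

The regular representation $U$ of $G$ is a product of two unitaries. One has its second leg in $\Li(\Gamma)$, and the other is given by the canonical unitaries of the crossed product. Replacing $G$ by its opposite if necessary, we may assume that they occur in this order. Then the action of Proposition \ref{classical} on $Z_U=\Li(\Gamma)$ is the action by dilations.

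The unitary dual of $N$ is $\Gamma\cong\mathbb{R}\setminus\{1\}$. A continuous self-map of this space which agreed almost everywhere with $x\mapsto2x$ would send $1/2$ to the missing point $1$. So the action is not induced by homeomorphisms. Nevertheless the Lebesgue class is an orbit in our sense, with trivial little group. By Theorem \ref{main} exactly one irreducible representation of $G$ lies over it.

\begin{thebibliography}{99}

\bibitem{BSV} S. Baaj, G. Skandalis and S. Vaes, \emph{Non-semi-regular quantum groups coming from number theory}, Comm. Math. Phys. \textbf{235} (2003), 139--167.

\bibitem{BV} S. Baaj and S. Vaes, \emph{Double crossed products of locally compact quantum groups}, J. Inst. Math. Jussieu \textbf{4} (2005), 135--173.

\bibitem{Bu} S. Burciu, \emph{Clifford theory for cocentral extensions}, Israel J. Math. \textbf{181} (2011), 111--123.

\bibitem{Ch} A. Chirvasitu, \emph{Normal subgroups and relative centers of linearly reductive quantum groups}, arXiv:2110.08804.

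\bibitem{Cl} A. H. Clifford, \emph{Representations induced in an invariant subgroup}, Ann. of Math. \textbf{38} (1937), 533--550.

\bibitem{DC} K. De Commer, \emph{Galois objects and cocycle twisting for locally compact quantum groups}, J. Operator Theory \textbf{66} (2011), 59--106.

\bibitem{DKSS} K. De Commer, P. Kasprzak, A. Skalski and P. M. So{\l}tan, \emph{Quantum actions on discrete quantum spaces and a generalization of Clifford's theory of representations}, Israel J. Math. \textbf{226} (2018), 475--503.

\bibitem{HHKT} L. Hall, L. Huang, J. Krajczok and M. Tobolski, \emph{The covariant Stone--von Neumann theorem for locally compact quantum groups}, arXiv:2312.15264.

\bibitem{KKS} P. Kasprzak, F. Khosravi and P. M. So{\l}tan, \emph{Integrable actions and quantum subgroups}, arXiv:1603.06084.

\bibitem{KSS} P. Kasprzak, A. Skalski and P. M. So{\l}tan, \emph{The canonical central exact sequence for locally compact quantum groups}, Math. Nachr. \textbf{290} (2017); arXiv:1508.02943.

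\bibitem{KS1} P. Kasprzak and P. M. So{\l}tan, \emph{Embeddable quantum homogeneous spaces}, J. Math. Anal. Appl. \textbf{411} (2014), 574--591.

\bibitem{KS2} P. Kasprzak and P. M. So{\l}tan, \emph{Quantum groups with projection on von Neumann algebra level}, J. Math. Anal. Appl. \textbf{427} (2015), 289--306.

\bibitem{KS3} P. Kasprzak and P. M. So{\l}tan, \emph{Quantum groups with projection and extensions of locally compact quantum groups}, arXiv:1412.0821.

\bibitem{Ku} J. Kustermans, \emph{Induced corepresentations of locally compact quantum groups}, J. Funct. Anal. \textbf{194} (2002), 410--459.

\bibitem{KV} J. Kustermans and S. Vaes, \emph{Locally compact quantum groups in the von Neumann algebraic setting}, Math. Scand. \textbf{92} (2003), 68--92.

\bibitem{Ma1} G. W. Mackey, \emph{Unitary representations of group extensions. I}, Acta Math. \textbf{99} (1958), 265--311.

\bibitem{Ma2} G. W. Mackey, \emph{Point realizations of transformation groups}, Illinois J. Math. \textbf{6} (1962), 327--335.

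\bibitem{MPP} M. M\"uller, H. M. Pe\~na Pollastri and J. Plavnik, \emph{On bicrossed product of fusion categories and exact factorizations}, arXiv:2405.10207.

\bibitem{Sc} H.-J. Schneider, \emph{Representation theory of Hopf Galois extensions}, Israel J. Math. \textbf{72} (1990), 196--231.

\bibitem{Ta} M. Takesaki, \emph{Duality for crossed products and the structure of von Neumann algebras of type III}, Acta Math. \textbf{131} (1973), 249--310.

\bibitem{TaI} M. Takesaki, \emph{Theory of operator algebras I}, Springer, 1979.

\bibitem{V1} S. Vaes, \emph{The unitary implementation of a locally compact quantum group action}, J. Funct. Anal. \textbf{180} (2001), 426--480.

\bibitem{V2} S. Vaes, \emph{A new approach to induction and imprimitivity results}, J. Funct. Anal. \textbf{229} (2005), 317--374.

\bibitem{VV} S. Vaes and L. Vainerman, \emph{On low-dimensional locally compact quantum groups}, in: Locally compact quantum groups and groupoids, de Gruyter, 2003; arXiv:math/0207271.

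\bibitem{Wa} H. Wang, \emph{On representations of semidirect products of a compact quantum group with a finite group}, preprint, 2019.

\bibitem{Wi} S. J. Witherspoon, \emph{Clifford correspondence for algebras}, J. Algebra \textbf{256} (2002), 518--530.

\end{thebibliography}
\end{document}
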